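\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Xs}{X_\star}
\newcommand{\bX}{\bar X}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{On Global Convergence of Randomly Initialized Gradient Descent in Riemannian Fixed-rank Matrix Optimization}
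\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Riemannian gradient descent under the embedded geometry of fixed-rank matrices recovers a low-rank matrix from a Gaussian random initialization. The algorithm has a fixed step size and the truncated SVD retraction, and it uses no spectral initialization, perturbation or resampling. For search rank $k$, dimension $p$ and relative accuracy $\epsilon$, it needs $\mathrm{poly}(k,\log(p/\epsilon))$ iterations and a restricted isometry constant $1/\mathrm{poly}(k,\log(p/\epsilon))$. Neither bound involves the condition number of the target. The result covers positive semidefinite (PSD) and general matrices, overspecified rank, and non-quadratic objectives. The earlier global analysis of this algorithm was limited to population losses and, beyond rank one, assumed unproved properties of the trajectory. Our result also gives an exponential separation from gradient descent under the flat quotient geometry, although the two geometries have the same stationary points and strict saddles. The proof shows that stalling expands the volume of a low-dimensional family of trajectories, and that this family cannot fold. The powers of the rank in our bounds are not optimal.
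\end{abstract}

\section{Introduction}

The set of matrices of a fixed rank carries an embedded geometry and several quotient geometries, and each gives its own gradient method. Luo, Li and Zhang \cite{LLZ} showed that all of them have the same first-order stationary points, second-order stationary points and strict saddles. They named the choice between geometries as the ultimate goal. That choice depends on what the algorithms do far from the solution, which the stationary points do not determine.

For the embedded geometry, this global behavior is poorly understood even in matrix sensing. Riemannian gradient descent (RGD) converges quickly from random starting points in experiments \cite{HLZ}, but its recovery guarantees require a starting point near the target. A benign landscape does not close this gap, for two reasons. Randomly initialized gradient descent can take exponential time to pass a sequence of strict saddles \cite{Du}. In addition, the manifold is not closed, its curvature is unbounded, and iterates may approach non-stationary matrices of lower rank \cite{LKB}.

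In this work we prove global convergence. We consider
\begin{align}
\text{PSD case:}&\quad \min_{X\in\R^{p\times p},\ X\succeq0,\ \rank(X)=k} f(X),\label{psd}\\
\text{general case:}&\quad \min_{X\in\R^{p_1\times p_2},\ \rank(X)=k} f(X),\label{gen}
\end{align}
where $f$ has restricted isometry constant $\delta$ and the target $\Xs$ has rank $r\le k$. Let $p=\max(p_1,p_2)$, and let $\kappa$ be the ratio of the extreme nonzero singular values of $\Xs$. Theorem \ref{main}, Corollary \ref{sensing} and Proposition \ref{slow} can be summarized as follows.

\begin{theorem}[Informal results]
Let $\epsilon$ be the relative accuracy, let $\ell\asymp\log(p/\epsilon)$, and let both dimensions be at least of order $k^6\ell^5$.
\begin{itemize}
\item If $\delta\lesssim(k\ell)^{-4}$, randomly initialized RGD under the embedded geometry reaches accuracy $\epsilon$ in $O(k^4\ell^5)$ iterations with high probability, for every $\Xs$. If $k\ge2r$, then $\delta\lesssim k^{-2}\ell^{-4}$ and $O(k^2\ell^5)$ iterations suffice.
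\item In the PSD case, from the same starting point and even when $\delta=0$, gradient descent under the flat quotient geometry with the usual step sizes needs $\Omega(\min\{\kappa,1/\epsilon\})$ iterations.
\end{itemize}
\end{theorem}

Thus, for fixed rank, RGD recovers $\Xs$ exactly from $p\,\mathrm{polylog}(p\kappa)$ Gaussian measurements. We know of no earlier guarantee for this algorithm from a random start in finite-sample matrix sensing.

\subsection{Related Literature}

First, RGD under the embedded geometry \cite{Van} has a well-developed local theory. With spectral initialization it succeeds when $\delta\lesssim1/(\kappa\sqrt r)$ \cite{WCCL}, or with $O(pr\kappa^2)$ Gaussian measurements \cite{CWX}. The same sample size is known for scaled gradient descent \cite{LH} and for the Riemannian Gauss--Newton method \cite{WCXY}. These bounds are better than ours in $r$ and exponentially worse in $\kappa$. Singular value projection works with constant $\delta$ for every $\kappa$ \cite{JMD}, but each of its steps truncates a full-size matrix, which is the cost that Riemannian methods avoid.

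Second, the closest work is that of Hou, Li and Zhang \cite{HLZ}. They study randomly initialized RGD on PSD matrices for population losses such as $\frac12\|X-\Xs\|_F^2$, and they identify the rank-deficient points near which it slows down. For general $r$ they treat $r$ and $\sigma_r(\Xs)$ as constants, and they assume that certain singular value gaps and alignment ratios stay controlled along the whole trajectory. Their discussion of finite samples is heuristic. We make no assumption on the trajectory.

Third, random initialization has been analyzed for other algorithms. Examples are factored gradient descent \cite{SS} and a damped preconditioned variant \cite{XSCM}, both from small starting points and with sample sizes polynomial in $\kappa$, and alternating least squares in rank one \cite{LS}. Injected noise gives general saddle escape guarantees \cite{Jin,CB}, and \cite{Jin} bounds the volume of the points stuck near one saddle. Our tools, invariant cones and the relation between expansion and the measure of trapped orbits, come from hyperbolic dynamics \cite{BR,HPS}. The new point is that the embedded geometry permits one such estimate for the whole run, in dimension $O(k^2)$, without locating any saddle.

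\subsection{Organization of the Paper}

Section \ref{s:setup} describes the algorithm and the assumption on $f$. Section \ref{s:proc} outlines the procedure of the proof and constructs the objects it uses. Section \ref{s:one} analyzes one iteration, and Section \ref{s:global} proves global convergence. Section \ref{s:quot} treats the flat quotient geometry, and Section \ref{s:conc} lists open questions. Two routine proofs are in the appendix.

\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ for the Frobenius norm and for the norms it induces on multilinear maps, and $\|\cdot\|_\op$ for the spectral norm. The space $\EE$ is $\R^{p_1\times p_2}$ in the general case, and the symmetric matrices in the PSD case, where $p_1=p_2$. Put $p_{\min}=\min(p_1,p_2)$. The feasible set of \eqref{psd} or \eqref{gen} is $\M$.

For $X\in\M$ with compact SVD $USV^\top$, let $\sigma(X)=\sigma_k(X)$. The orthogonal projector onto $T_X\M$ is
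\[
\cP_XB=B-(I-UU^\top)B(I-VV^\top),
\]
so tangent vectors have rank at most $2k$. The best rank-$k$ approximation of $W\in\EE$ is $H(W)$. The letters $C,c$ denote positive absolute constants that may change, and $O(x)$ is a term of norm at most $Cx$.

\section{Gradient Descent Under the Embedded Geometry}\label{s:setup}

RGD with step size $\eta>0$ is the iteration
\begin{equation}\label{rgd}
X_{t+1}=F(X_t),\qquad F(X)=H\big(X-\eta\,\cP_X\nabla f(X)\big),\qquad X_0=\alpha LR^\top .
\end{equation}
Here $L\in\R^{p_1\times k}$ and $R\in\R^{p_2\times k}$ have independent $N(0,1/p_1)$ and $N(0,1/p_2)$ entries. They are independent in the general case, and $R=L$ in the PSD case. The scale $\alpha$ is any upper bound on $\|\Xs\|_\op$, and it enters our bounds only through a logarithm.

\begin{assumption}\label{rip}
The function $f$ is twice continuously differentiable on $\EE$, and $\Xs$ is a matrix of rank $r\ge1$ in the closure of $\M$. For all $X,X'$ in this closure and all $B\in\EE$ of rank at most $2k$,
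\[
|\langle\nabla f(X)-\nabla f(X')-(X-X'),B\rangle|\le\delta\|X-X'\|\|B\|,\qquad
|\langle\nabla f(\Xs),B\rangle|\le\zeta\|B\|.
\]
\end{assumption}

For example, let $f(X)=\frac12\|\cA(X)-y\|_2^2$, where $\big|\|\cA(B)\|_2^2-\|B\|^2\big|\le\delta\|B\|^2$ whenever $\rank(B)\le4k$. The first inequality then follows by polarization. The number $\zeta$ measures noise, and $\zeta=0$ if $y=\cA(\Xs)$.

Let $\Xs=U_\star\Sigma V_\star^\top$ be a compact SVD, with $V_\star=U_\star$ in the PSD case. Define
\[
E(X)=\Xs-X,\qquad N(X)=(I-\cP_X)\Xs=(I-\cP_X)E(X),\qquad Q=I-V_\star V_\star^\top .
\]
Let $F_0$ be the map \eqref{rgd} for $f_0(X)=\frac12\|X-\Xs\|^2$. Since $-\grad f_0=E-N$, the matrix $N$ is the part of the error that a gradient step cannot remove.

The following bounds do not depend on $\sigma_1(X)$. They are proved in Appendix \ref{app}.

\begin{lemma}\label{smooth}
Let $X\in\M$ and $\sigma=\sigma(X)$. On the ball $\{W\in\EE:\|W-X\|\le\sigma/4\}$, the map $H$ is single-valued and smooth, takes values in $\M$, and satisfies $\|\D^jH\|\le C\sigma^{1-j}$ for $j=1,2,3$. At $W\in\M$ we have $\D H(W)=\cP_W$. In particular, if $W,W'$ are within $h\sigma$ of $X$ and $h\le1/4$, then
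\begin{equation}\label{chord}
H(W)-H(W')=\cP_X(W-W')+O(h\|W-W'\|).
\end{equation}
\end{lemma}

\section{A Procedure for Establishing Global Convergence}\label{s:proc}

\subsection{Outline of the Procedure}

We measure the total amount of stalling up to time $t$ by
\[
\Gamma_t=\eta\sum_{u<t}\frac{\|N(X_u)\|}{\sigma(X_u)} .
\]
\begin{itemize}
\item \textbf{Step 1: Confine the trajectory.} While $\Gamma_t$ is bounded, the error decays geometrically. The iterates also stay near a manifold $\cN$ of dimension $d=O(k^2)$, which is a manifold of PSD matrices after a change of bases. This holds in the general case too.
\item \textbf{Step 2: Rule out folding.} We follow a $d$-dimensional slice of starting points. The Hessian of $f_0$ is at most $I$ along $\cN$ and at least $I$ across it. So the slice remains a Lipschitz graph over a subset of $\cN$, which bounds its volume.
\item \textbf{Step 3: Charge stalling to volume.} Apart from a uniform contraction, the slice expands by a factor $e^{c\Gamma_t}$. Hence $\Gamma_t$ can be large only on a small part of the slice.
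\end{itemize}

Fix an accuracy $\varepsilon\in(0,\alpha]$ and a failure probability $\theta\in(0,1/3]$. Let $\nu=k$ if $k\ge2r$, and $\nu=1$ otherwise. Set
\begin{gather*}
\ell=\log\frac{p\alpha}{\varepsilon\theta},\qquad T=\lceil4\ell/\eta\rceil,\qquad q=1-\eta,\qquad \chi=k\sqrt{\ell/p_{\min}},\\
K=\frac{C_0k^2\ell}{\nu},\qquad \omega=\frac{c_1}{K\ell},\qquad \beta=K\omega+\delta K+\eta K^2 .
\end{gather*}
Until the end of the proof of Theorem \ref{main}, we suppose that Assumption \ref{rip} holds and that
\begin{equation}\label{small}
\zeta\le\delta\varepsilon,\qquad \max\{\delta,\eta,\chi^2\}\le c_2/(K\ell)^2 .
\end{equation}
The absolute constants are chosen in order: $C_0$ large, $c_1$ small, and $c_2$ small relative to $c_1^2$. The generic constants $C,c$ do not depend on them. We use the following consequences of \eqref{small} freely:
\begin{equation}\label{cons}
\eta T\le5\ell,\qquad \beta\ell\le3c_1,\qquad \max\{\eta K,\ \delta K\ell,\ \chi\}\le\frac{\sqrt{c_2}}{c_1}\,\omega,\qquad K\sqrt k\le c_2p .
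\end{equation}

\subsection{The Core and the Initial Slice}

Let $\hat U$ and $\hat V$ have $r+k$ orthonormal columns, the first $r$ being $U_\star$ and $V_\star$. In the PSD case let $\hat V=\hat U$. Such a pair defines a \emph{core}
\[
\cC=\{\hat US\hat V^\top:S=S^\top\},\qquad \cN=\{\hat US\hat V^\top:S\succeq0,\ \rank(S)=k\}.
\]
The manifold $\cN$ has dimension $d=rk+k(k+1)/2\le2k^2$. Let $\Pi$ be the orthogonal projector onto $\cC$, and let $\Pi^\perp=I-\Pi$. Note that $\Xs=\hat U\hat\Sigma\hat V^\top$ with $\hat\Sigma=\mathrm{diag}(\Sigma,0)\succeq0$.

Let $\bX=\hat U\bar S\hat V^\top\in\cN$, and let $P$ project onto $\ker\bar S$. Then $N(\bX)=\hat UP\hat\Sigma P\hat V^\top$. Take eigendecompositions
\[
\bar S=\sum_{j=1}^k\lambda_jx_jx_j^\top,\qquad P\hat\Sigma P=\sum_i\mu_iy_iy_i^\top,\qquad \lambda_1\ge\dots\ge\lambda_k>0,\quad\mu_i>0 .
\]
The $x_j$ and $y_i$ together are orthonormal. Define
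\[
\Phi_{ij}^\pm=\frac1{\sqrt2}\hat U(y_ix_j^\top\pm x_jy_i^\top)\hat V^\top,\qquad
\cW_\pm B=\sum_{i,j}\frac{\mu_i}{\lambda_j}\langle\Phi^\pm_{ij},B\rangle\Phi_{ij}^\pm .
\]
In the PSD case $\cW_-$ vanishes on $\EE$, and we discard the $\Phi^-_{ij}$. The $\Phi^\pm_{ij}$ are orthonormal vectors in $T_{\bX}\M$, with $\Phi^+_{ij}\in T_{\bX}\cN$ and $\Phi^-_{ij}\perp\cC$.

\begin{lemma}[Geometry of the core]\label{core}
Let $\bX\in\cN$.
(i) The projectors $\Pi$ and $\cP_{\bX}$ commute, and their product projects onto $T_{\bX}\cN$.
(ii) If $W\in\cC$ and $\|W-\bX\|\le\sigma(\bX)/4$, then $H(W)\in\cN$.
(iii) On $T_{\bX}\M$ we have $\Hess f_0(\bX)=I-\cW_++\cW_-$.
\end{lemma}

\begin{proof}
We have $\cP_{\bX}(\hat US\hat V^\top)=\hat U(S-PSP)\hat V^\top$. So $\cP_{\bX}$ maps $\cC$ onto $T_{\bX}\cN\subset\cC$, which gives (i). Part (ii) follows from Weyl's inequality for symmetric matrices of order $r+k$. For (iii), the embedded Hessian formula \cite[Propositions 1 and 4]{LLZ} gives
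\[
\Hess f_0(\bX)[\xi,\xi]=\|\xi\|^2-2\langle N(\bX),\xi\bX^\dagger\xi\rangle .
\]
With $\hat\xi=\hat U^\top\xi\hat V$, the subtracted term is $2\sum_{i,j}(\mu_i/\lambda_j)(y_i^\top\hat\xi x_j)(x_j^\top\hat\xi y_i)=\langle\xi,(\cW_+-\cW_-)\xi\rangle$.
\end{proof}

Let $\cB$ be the $d$-dimensional ball of pairs $Z=(Z_1,Z_2)$ with $Z_1\in\R^{r\times k}$, $Z_2=Z_2^\top\in\R^{k\times k}$ and $\|Z\|\le\theta/p$. The \emph{slice} through $(L,R)$ is the family $X_0(Z)=\alpha L(Z)R(Z)^\top$, $Z\in\cB$, where
\[
L(Z)=L+U_\star Z_1+(I-U_\star U_\star^\top)LZ_2,\qquad R(Z)=R+V_\star Z_1+QRZ_2 .
\]
It is used only in the analysis. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[Initial slice]\label{init}
For each fixed $Z\in\cB$, the laws of $X_0(Z)$ and $X_0$ are within $\theta/4$ in total variation. Moreover, with probability at least $1-\theta/4$ over $(L,R)$, there is a core such that for all $Z,Z'\in\cB$:
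\begin{itemize}
\item[(i)] $X_0(Z)\in\M$ is within $C\chi\alpha$ of a point of $\cN$ whose nonzero singular values all equal $\alpha$;
\item[(ii)] $\Delta=X_0(Z)-X_0(Z')$ satisfies $\|\Delta\|\ge\alpha\|Z-Z'\|$ and $\|\Pi^\perp\Delta\|\le C\chi\|\Delta\|$.
\end{itemize}
\end{lemma}

\section{Geometry of One Iteration}\label{s:one}

Call $X\in\M$ \emph{regular} if $\|E(X)\|\le K\sigma(X)$ and $\zeta\le\delta\|E(X)\|$. Define $v_0$ and $w$ by
\begin{equation}\label{euler}
v_0(W)=\D H(W)[\Xs-W],\qquad F(X)=X+\eta v_0(X)+\eta w(X).
\end{equation}
On $\M$ we have $v_0=E-N$. The term $w$ collects the effects of $f-f_0$ and of the retraction.

\begin{lemma}\label{pert}
Let $X$ be regular and $\sigma=\sigma(X)$. On the ball of radius $\sigma/8$ about $X$ in $\EE$, we have $\|\D v_0\|\le CK$ and $\|\D^2v_0\|\le CK/\sigma$. On the part of $\M$ in this ball, $F$ is a $C^1$ map into $\M$, and for every $X'$ there,
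\[
\|w(X)\|\le C(\delta+\eta K)\|E(X)\|\le C\beta\sigma,\qquad \|w(X)-w(X')\|\le C\beta\|X-X'\| .
\]
Also $\|F(X)-F_0(X)\|\le C\eta\delta K\sigma$ and $\|F(X)-X\|\le\omega\sigma$. Finally,
\begin{equation}\label{contract}
\|XQ\|\le\sigma/2\quad\Longrightarrow\quad\|E(F(X))\|\le(1-\eta/4)\|E(X)\| .
\end{equation}
\end{lemma}

\begin{proof}
On the ball $\|\Xs-W\|\le2K\sigma$, so the bounds on $v_0$ follow from Lemma \ref{smooth}.

For $W\in\M$ in the ball, put $e(W)=-\nabla f(W)-E(W)$ and $n(W)=\cP_We(W)$. If $\rank(B)\le2k$, Assumption \ref{rip} gives $|\langle e(W),B\rangle|\le(\delta\|E(W)\|+\zeta)\|B\|\le3\delta K\sigma\|B\|$. In particular $\|n(X)\|\le2\delta\|E(X)\|$. For any unit $B\in\EE$,
\[
\langle n(X)-n(X'),B\rangle=\langle e(X)-e(X'),\cP_XB\rangle+\langle e(X'),(\cP_X-\cP_{X'})B\rangle .
\]
The matrix $(\cP_X-\cP_{X'})B$ has norm at most $C\|X-X'\|/\sigma$, and it is a sum of two orthogonal pieces of rank at most $2k$. Hence $\|n(X)-n(X')\|\le C\delta K\|X-X'\|$.

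So $v=v_0+n=-\grad f$ satisfies $\|v\|\le CK\sigma$, $\|v(X)\|\le2\|E(X)\|$ and $\|v(X)-v(X')\|\le CK\|X-X'\|$. As $\eta K$ is small, Lemma \ref{smooth} applies to $F(W)=H(W+\eta v(W))$. Taylor's formula gives
\[
w(W)=n(W)+\eta\int_0^1(1-s)\,\D^2H(W+s\eta v(W))[v(W),v(W)]\,ds .
\]
The bounds on $\D^2H$ and $\D^3H$ give both estimates of $w$. The bound on $\D H$ and \eqref{cons} give the next two estimates.

For \eqref{contract}, write $X=USV^\top$. The hypothesis gives $\|V^\top Q\|_\op\le1/2$. So no nonzero vector in the range of $V$ is orthogonal to $V_\star$, which forces $k=r$. The two subspaces then have equal dimension, so $\|V_\star^\top(I-VV^\top)\|_\op\le1/2$. Since
\[
N(X)=(I-UU^\top)E(X)V_\star V_\star^\top(I-VV^\top),
\]
we get $\|N(X)\|\le\|E(X)\|/2$. Now use $E(F(X))=qE(X)+\eta N(X)-\eta w(X)$.
\end{proof}

Fix a core. Call $X\in\M$ \emph{near the core} if $\|\Pi^\perp X\|\le\omega\sigma(X)$ and its \emph{shadow} $\bX=H(\Pi X)$ lies in $\cN$. Since $X$ has rank $k$, we have $\|\Pi X-\bX\|\le\|\Pi X-X\|$. Therefore
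\begin{equation}\label{shadow}
\|X-\bX\|\le2\|\Pi^\perp X\|\le2\omega\sigma(X).
\end{equation}

\begin{proposition}[One step near the core]\label{step}
Let $X$ be regular and near the core. Let $\sigma=\sigma(X)$, and take $\cW_\pm$ at $\bX$.
\begin{itemize}
\item[(a)] $\sigma(F(X))\ge(q-C\eta\beta)\sigma$.
\item[(b)] Let $X'\in\M$, $\Delta=X-X'$ and $\Delta_+=F(X)-F(X')$. If $\|\Delta\|\le100\omega\sigma$, then
\begin{align}
\|\Pi\Delta_+\|^2&=q^2\|\Pi\Delta\|^2+2\eta\langle\Delta,\cW_+\Delta\rangle+O(\eta\beta\|\Delta\|^2),\label{in}\\
\|\Pi^\perp\Delta_+\|^2&=q^2\|\Pi^\perp\Delta\|^2-2\eta\langle\Delta,\cW_-\Delta\rangle+O(\eta\beta\|\Delta\|^2).\label{out}
\end{align}
Both formulas also hold for $\Delta\in T_X\M$ and $\Delta_+=\D F(X)\Delta$.
\item[(c)] $\|\Pi^\perp F(X)\|\le(q+C\eta\beta)\|\Pi^\perp X\|+C\eta\delta K\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $X=USV^\top$ and $\bX=\hat U\bar S\hat V^\top$. Put $a=\hat U^\top U$, $b=\hat V^\top V$ and $G=a-b$. By \eqref{shadow}, both $\bar Sb-aS=\hat U^\top(\bX-X)V$ and $\bar Sa-bS=\hat V^\top(\bX-X)^\top U$ have norm at most $2\omega\sigma$. Their difference gives $\|\bar SG+GS\|\le4\omega\sigma$. Taking the inner product with $G$,
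\[
\tr(G^\top\bar SG)+\sigma\|G\|^2\le4\omega\sigma\|G\| .
\]
Both terms on the left are nonnegative, so $\|G\|\le4\omega$ and $\tr(G^\top\bar SG)\le16\omega^2\sigma$. As $\|\hat\Sigma-\bar S\|\le2K\sigma$, it follows that $\tr(G^\top\hat\Sigma G)\le CK\omega^2\sigma$. The symmetric part of $U^\top\Xs V=a^\top\hat\Sigma b$ is therefore
\[
\tfrac14(a+b)^\top\hat\Sigma(a+b)-\tfrac14G^\top\hat\Sigma G\succeq-C\beta\sigma I .
\]
By \eqref{euler}, $U^\top F(X)V=qS+\eta U^\top\Xs V+O(\eta\beta\sigma)$. Its symmetric part is at least $(q-C\eta\beta)\sigma I$, which bounds $\sigma_k(F(X))$ from below.

(b) Let $\xi=\cP_{\bX}\Delta$. By \eqref{chord} at $\bX$, we have $\|\Delta-\xi\|\le C\omega\|\Delta\|$. Lemma \ref{pert} then gives
\[
v_0(X)-v_0(X')=\D v_0(\bX)\xi+O(K\omega\|\Delta\|).
\]
The tangential part of $\D v_0(\bX)\xi$ is $-\Hess f_0(\bX)\xi$. Its normal part $Y$ has norm at most $CK\|\Delta\|$. By Lemma \ref{core}(iii) and \eqref{euler},
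\[
\Delta_+=q\Delta+\eta\cW_+\Delta-\eta\cW_-\Delta+\eta Y+O(\eta\beta\|\Delta\|).
\]
Here $\cW_+\Delta\in\cC$, $\cW_-\Delta\perp\cC$ and $\|\cW_\pm\|\le CK$. By Lemma \ref{core}(i), $\Pi\xi$ and $\Pi^\perp\xi$ are tangent at $\bX$, and hence orthogonal to $Y$. So $\langle\Pi\Delta,Y\rangle$ and $\langle\Pi^\perp\Delta,Y\rangle$ are $O(K\omega\|\Delta\|^2)$. Project by $\Pi$ or $\Pi^\perp$, expand the square, and use $\eta^2K^2\le\eta\beta$. This gives \eqref{in} and \eqref{out}. The tangent version follows by letting $X'\to X$ along a curve.

(c) We have $\bX+\eta v_0(\bX)\in\cC$, so $F_0(\bX)\in\cN$ by Lemma \ref{core}(ii). Apply \eqref{out} to the objective $f_0$ with $X'=\bX$. Since $\cW_-\succeq0$, the first inequality in \eqref{shadow} gives $\|\Pi^\perp F_0(X)\|\le(q+C\eta\beta)\|\Pi^\perp X\|$. Add the bound on $\|F(X)-F_0(X)\|$.
\end{proof}

\section{Global Convergence Under the Embedded Geometry}\label{s:global}

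For the next three propositions, fix $(L,R)$ and a core satisfying (i) and (ii) of Lemma \ref{init}. Let $X_t=X_t(Z)$ be the trajectory from $X_0(Z)$, and abbreviate $E_t=E(X_t)$, $N_t=N(X_t)$ and $\sigma_t=\sigma(X_t)$. Call $Z$ \emph{active at time} $t\le T$ if $X_0,\dots,X_t$ are well-defined points of $\M$, $\|E_u\|>\varepsilon$ for all $u\le t$, and $\Gamma_t\le K/10$.

\begin{proposition}[Confinement]\label{traj}
If $Z$ is active at time $t$, then $X_t$ is regular and near the core, and
\[
\sigma_t\ge\alpha q^t/4,\qquad \|X_tQ\|\le C\sqrt k\,\alpha q^t+\sigma_t/4,\qquad \|E_t\|\le p\alpha(1-\eta/4)^t .
\]
In particular, $X_{t+1}$ is well defined and $t<T$.
\end{proposition}

\begin{proof}
Lemma \ref{init}(i) gives $\sigma_0\ge\alpha/2$, $\|\Pi^\perp X_0\|\le C\chi\alpha$ and $\|E_0\|+\|X_0\|\le C\sqrt k\alpha$. With Lemma \ref{core}(ii) and \eqref{cons}, this settles $t=0$. Let $t\ge1$, and assume the claims for all $u<t$.

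Put $s_u=\alpha q^u$ and $m_u=\sigma_u/s_u$. Proposition \ref{step}(a) gives $m_{u+1}\ge(1-C\eta\beta)m_u$. Since $\beta\eta T\le15c_1$,
\begin{equation}\label{mono}
m_u\le2m_t\quad\text{for all }u\le t,\qquad\text{and so }m_t\ge1/4 .
\end{equation}

\emph{Regularity.} By \eqref{euler}, $\|E_{u+1}\|\le q\|E_u\|+\eta\|N_u\|+C\eta\beta\sigma_u$. Divide by $s_{u+1}$, sum, and use \eqref{mono}:
\[
\|E_t\|/s_t\le C\sqrt k+3m_t(\Gamma_t+C\beta\ell).
\]
Hence $\|E_t\|/\sigma_t\le C\sqrt k+0.3K+1\le K$. Also $\zeta\le\delta\varepsilon\le\delta\|E_t\|$.

\emph{Distance to the core.} Summing Proposition \ref{step}(c) in the same way gives
\[
\|\Pi^\perp X_t\|\le C(\chi+\delta K\ell)\sigma_t\le\omega\sigma_t .
\]
Moreover $\|\Pi X_t-\bX_{t-1}\|\le\|X_t-\bX_{t-1}\|\le3\omega\sigma_{t-1}$. So $\bX_t\in\cN$ by Lemma \ref{core}(ii).

\emph{The bound on $X_tQ$.} We have $X_{u+1}Q=qX_uQ-\eta N_uQ+O(\eta\beta\sigma_u)$. The first two terms are orthogonal because $X_u^\top N_u=0$. As $\|N_u\|\le K\sigma_u$, the numbers $b_u=\|X_uQ\|/s_u$ satisfy
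\[
b_{u+1}\le(b_u^2+C\eta\beta m_t^2)^{1/2}+C\eta\beta m_t .
\]
Iterating gives $b_t\le(b_0^2+C\beta\ell m_t^2)^{1/2}+C\beta\ell m_t\le b_0+m_t/4$, and $b_0\le C\sqrt k$.

\emph{Decay of the error.} If $\|X_{t-1}Q\|\le\sigma_{t-1}/2$, use \eqref{contract}. Otherwise the bound on $X_{t-1}Q$ forces $\sigma_{t-1}\le C\sqrt k\,s_{t-1}$. Then $\|E_t\|\le2K\sigma_{t-1}\le p\alpha q^t$ by \eqref{cons}.

Finally, $t=T$ would give $\|E_T\|\le p\alpha e^{-\ell}<\varepsilon$, which contradicts activity.
\end{proof}

\begin{proposition}[No folding]\label{fold}
If $Z\ne Z'$ are both active at time $t$, then
\[
0<\|X_t(Z)-X_t(Z')\|\le2\|\bX_t(Z)-\bX_t(Z')\| .
\]
If $Z$ is active at time $t$, the range $\cV_t$ of the derivative of $Z\mapsto X_t(Z)$ has dimension $d$, and $\|\Pi^\perp\xi\|\le\|\xi\|/4$ for all $\xi\in\cV_t$.
\end{proposition}

\begin{proof}
Use primes for the trajectory of $Z'$. Let $\Delta_u=X_u-X_u'$ and $\gamma_u=\|\Pi^\perp\Delta_u\|^2/\|\Delta_u\|^2$. We show by induction on $u\le t$ that $\Delta_u\ne0$ and
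\begin{equation}\label{cone}
\gamma_u\le1/300+C\eta\beta u\le1/16 .
\end{equation}
Lemma \ref{init}(ii) covers $u=0$. For the induction step there are two cases.

If $\|\Delta_u\|\le100\omega\sigma_u$, then \eqref{in}, \eqref{out} and $\cW_\pm\succeq0$ give
\[
\|\Pi\Delta_{u+1}\|^2\ge\big(q^2(1-\gamma_u)-C\eta\beta\big)\|\Delta_u\|^2,\qquad
\|\Pi^\perp\Delta_{u+1}\|^2\le(q^2\gamma_u+C\eta\beta)\|\Delta_u\|^2 .
\]
So $\Delta_{u+1}\neq0$ and $\gamma_{u+1}\le\gamma_u+C\eta\beta$.

If $\|\Delta_u\|>100\omega\sigma_u$, then Weyl's inequality $\sigma'_u\le\sigma_u+\|\Delta_u\|$ gives
\begin{equation}\label{far}
\omega(\sigma_u+\sigma_u')\le\|\Delta_u\|/40 .
\end{equation}
Both points are near the core, and they move by at most $\omega\sigma_u$ and $\omega\sigma_u'$. Hence $\|\Delta_{u+1}\|\ge\frac{39}{40}\|\Delta_u\|$ and $\|\Pi^\perp\Delta_{u+1}\|\le\frac1{20}\|\Delta_u\|$. Thus $\gamma_{u+1}\le(2/39)^2<1/300$, and \eqref{cone} follows.

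We now compare the shadows at time $t$. In the second case, \eqref{shadow} and \eqref{far} give $\|\bX_t-\bX_t'\|\ge\frac{19}{20}\|\Delta_t\|$. In the first case, apply \eqref{chord} at $\bX_t$ twice and use Lemma \ref{core}(i):
\[
\bX_t-\bX_t'=\cP_{\bX_t}\Pi\Delta_t+O(\omega\|\Delta_t\|)=\Pi\cP_{\bX_t}\Delta_t+O(\omega\|\Delta_t\|)=\Pi\Delta_t+O(\omega\|\Delta_t\|).
\]
By \eqref{cone}, this has norm at least $\|\Delta_t\|/2$.

The claim on $\cV_t$ is the same induction for tangent vectors, in which only the first case occurs.
\end{proof}

\begin{proposition}[Stalling is rare]\label{vol}
For $t\le T$, let $\cZ_t$ be the set of $Z\in\cB$ that are active at time $t$ and have $\Gamma_t\ge K/20$. Then $\mathrm{vol}(\cZ_t)\le e^{-10\ell}\,\mathrm{vol}(\cB)$.
\end{proposition}

\begin{proof}
We bound the Jacobian of $Z\mapsto X_t(Z)$ from below and the volume of its image from above.

\textbf{Step 1.} Fix $Z\in\cZ_t$ and $u<t$. Let $P_u$ project onto $\cV_u$, and let $J_u$ be the $d$-dimensional Jacobian of $\D F(X_u)$ on $\cV_u$. Take $\cW_\pm$ at $\bX_u$. Adding \eqref{in} and \eqref{out} shows that the Gram operator of $\D F(X_u)$ on $\cV_u$ is
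\[
I-2\eta I+2\eta P_u(\cW_+-\cW_-)P_u+O(\eta\beta),
\]
with the error in operator norm. It is within $C\eta K$ of $I$, so
\begin{equation}\label{jac}
\log J_u=-\eta d+\eta\sum_{i,j}\frac{\mu_i}{\lambda_j}\Big(\|P_u\Phi^+_{ij}\|^2-\|P_u\Phi^-_{ij}\|^2\Big)+O(\eta\beta d).
\end{equation}
A unit vector of $\cV_u$ is within $1/4$ of $\cC$ by Proposition \ref{fold}, and within $C\omega$ of $T_{\bX_u}\M$ by Lemma \ref{smooth}. By Lemma \ref{core}(i), it is within $1/3$ of $T_{\bX_u}\cN$. Both $\cV_u$ and $T_{\bX_u}\cN$ have dimension $d$, so every unit vector of $T_{\bX_u}\cN$ is also within $1/3$ of $\cV_u$. Thus $\|P_u\Phi^+_{ij}\|^2\ge8/9$, while $\|P_u\Phi^-_{ij}\|^2\le1/16$. The sum in \eqref{jac} is therefore at least $\frac34(\sum_i\mu_i)(\sum_j\lambda_j^{-1})$.

For the first factor, Lemma \ref{pert} and \eqref{shadow} give $\sum_i\mu_i\ge\|N(\bX_u)\|\ge\|N_u\|-C\beta\sigma_u$.

For the second, we claim that $\sum_j\lambda_j^{-1}\ge c\nu/\sigma_u$. If $\nu=1$, use $\lambda_k\le2\sigma_u$. If $k\ge2r$, note that $\bX_u-\bX_uQ$ has rank at most $r$. Hence $\sum_{j>r}\lambda_j^2\le\|\bX_uQ\|^2\le Ck\sigma_u^2$ by Proposition \ref{traj}. This sum has at least $k/2$ terms, so at least $k/4$ of the $\lambda_j$ are at most $C\sigma_u$. The claim follows.

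Since $\nu\le d$, we obtain $\log J_u\ge-2\eta d+c\nu\eta\|N_u\|/\sigma_u$. The Jacobian of $Z\mapsto X_0(Z)$ is at least $\alpha^d$ by Lemma \ref{init}(ii). So on $\cZ_t$ the Jacobian of $Z\mapsto X_t(Z)$ is at least
\[
\alpha^d\exp(-10d\ell+c\nu K).
\]

\textbf{Step 2.} On $\cZ_t$ we have $\|\bX_t\|\le\|X_t\|\le2p\alpha$. Every point of $\cN$ of norm at most $2p\alpha$ equals $\hat UYY^\top\hat V^\top$, where $Y\in\R^{(r+k)\times k}$ is lower trapezoidal and $\|Y\|^2\le\rho^2:=2\sqrt k\,p\alpha$. These $Y$ form a $d$-dimensional ball, on which $Y\mapsto YY^\top$ is $2\rho$-Lipschitz. The shadows thus lie in a set of $d$-dimensional Hausdorff measure at most $(2\rho^2)^d\upsilon_d$, where $\upsilon_d$ is the volume of the unit ball. By Proposition \ref{fold}, $X_t(\cZ_t)$ has measure at most $(4\rho^2)^d\upsilon_d$.

The map $Z\mapsto X_t(Z)$ is $C^1$ near the Borel set $\cZ_t$ and injective on it. By the area formula, the measure of the image is the integral of the Jacobian. Since $\mathrm{vol}(\cB)=(\theta/p)^d\upsilon_d$,
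\[
\frac{\mathrm{vol}(\cZ_t)}{\mathrm{vol}(\cB)}\le\Big(\frac{8\sqrt k\,p^2}{\theta}\Big)^d e^{10d\ell-c\nu K}\le\exp(Ck^2\ell-cC_0k^2\ell).
\]
This is at most $e^{-10\ell}$ when $C_0$ is large.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[Global convergence from random initialization]\label{main}
There is an absolute constant $c_0>0$ with the following property. Consider \eqref{psd} or \eqref{gen} under Assumption \ref{rip}. Let $\alpha\ge\|\Xs\|_\op$, $\varepsilon\in(0,\alpha]$, $\theta\in(0,1/3]$ and $\ell=\log(p\alpha/(\varepsilon\theta))$. Suppose that $\zeta\le\delta\varepsilon$ and
\[
\max\Big\{\delta,\ \eta,\ \frac{k^2\ell}{p_{\min}}\Big\}\le
\begin{cases}c_0k^{-4}\ell^{-4},& r\le k<2r,\\ c_0k^{-2}\ell^{-4},& k\ge2r.\end{cases}
\]
Then, with probability at least $1-\theta$ over the initialization, there is $t\le\lceil4\ell/\eta\rceil$ such that the iterates $X_0,\dots,X_t$ of \eqref{rgd} are well-defined points of $\M$ and $\|X_t-\Xs\|\le\varepsilon$.
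\end{theorem}

\begin{proof}
With $c_0=c_2/C_0^2$, the hypothesis is \eqref{small}. Say that a starting point \emph{fails} if the conclusion is false for it.

Fix $(L,R)$ satisfying (i) and (ii) of Lemma \ref{init}, and suppose that $X_0(Z)$ fails. Then $Z$ is active at time $0$. Let $\tau$ be its last active time. By Proposition \ref{traj}, $\tau<T$ and $X_{\tau+1}$ is well defined. Failure gives $\|E_{\tau+1}\|>\varepsilon$, so $\Gamma_{\tau+1}>K/10$.

Each increment of $\Gamma$ up to this time is at most $\eta K$. Let $t$ be the largest multiple of $\lfloor1/(20\eta)\rfloor$ that is at most $\tau$. Then $\Gamma_t\ge K/20$, so $Z\in\cZ_t$. There are at most $201\ell$ such multiples in $[0,T]$. By Proposition \ref{vol}, the fraction of $Z\in\cB$ for which $X_0(Z)$ fails is at most $201\ell e^{-10\ell}\le\theta/4$.

Now draw $Z$ uniformly from $\cB$, independently of $(L,R)$. By Fubini's theorem and Lemma \ref{init}, $X_0(Z)$ fails with probability at most $\theta/2$. Its law is within $\theta/4$ of that of $X_0$ in total variation, so $X_0$ fails with probability less than $\theta$.
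\end{proof}

\begin{corollary}[Exact recovery in Gaussian matrix sensing]\label{sensing}
Let $f(X)=\frac12\|\cA(X)-y\|_2^2$ and $y=\cA(\Xs)$, where $\cA$ consists of $m$ measurement matrices with independent $N(0,1/m)$ entries. Take $k=r$, $\alpha=2\|y\|_2$ and $\ell_\kappa=\log(3p\kappa)$. Suppose that
\[
m\ge Cpr^9\ell_\kappa^8,\qquad p_{\min}\ge Cr^6\ell_\kappa^5,\qquad \eta=c\,r^{-4}\ell_\kappa^{-4}.
\]
Then, with probability at least $1-2/p$, there is $t_0\le Cr^4\ell_\kappa^5$ such that
\[
\|X_t-\Xs\|\le(1-\eta/4)^{t-t_0}\sigma_r(\Xs)\qquad\text{for all }t\ge t_0 .
\]
\end{corollary}

\begin{proof}
A Gaussian operator has restricted isometry constant at most $\delta$ at rank $4r$, with probability at least $1-e^{-p}$, once $m\ge C\delta^{-2}pr$ \cite{CP}. Condition on this event with $\delta=cr^{-4}\ell_\kappa^{-4}$. Then $\zeta=0$ and $\|\Xs\|\le\alpha\le4\|\Xs\|$. Apply Theorem \ref{main} with $\varepsilon=\sigma_r(\Xs)/4$ and $\theta=1/p$, so that $\ell\asymp\ell_\kappa$. If $\|E(X)\|\le\varepsilon$, then $\sigma(X)\ge3\varepsilon$ and $\|XQ\|=\|E(X)Q\|\le\sigma(X)/3$. Such an $X$ is regular, so \eqref{contract} applies at every later step.
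\end{proof}

\begin{remark}[Why delays do not accumulate]
In the example of \cite{Du}, waiting at one saddle pushes the iterates exponentially close to the stable manifold of the next, and the waiting times multiply. Here, by \eqref{in}, distances within the slice contract at most at essentially the rate $q$, however long the trajectory has stalled. The expansion $\cW_+$, in contrast, grows as the stall deepens. One volume bound therefore pays for all saddles at once.
\end{remark}

\section{Separation from the Flat Quotient Geometry}\label{s:quot}

Consider the PSD case with $X=YY^\top$ and the flat metric on $Y\in\R^{p\times k}$, which is the choice $W_Y=I$ in \cite{LLZ}. Gradient descent on $f_0$ is
\begin{equation}\label{bw}
Y_{t+1}=Y_t+h(\Xs-Y_tY_t^\top)Y_t .
\end{equation}
Stability at the solution requires $h=O(1/\|\Xs\|_\op)$. It is known that \eqref{bw} is slow under ill-conditioning or overspecified rank \cite{TMC,XDD}. We include a short proof for our initialization $Y_0=\sqrt\alpha L$, which satisfies the hypothesis below with high probability.

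\begin{proposition}\label{slow}
Suppose that $\frac\alpha2I\preceq Y_0^\top Y_0\preceq2\alpha I$, $0\preceq\Xs\preceq\alpha I$ and $0<h\le1/(8\alpha)$. If $\|Y_tY_t^\top-\Xs\|\le\varepsilon$, then $t\ge2\alpha/(\varepsilon+\sigma_k(\Xs))-4$.
\end{proposition}

\begin{proof}
Let $G_t=Y_t^\top Y_t$. The function $y-hy^3$ increases on $[0,\sqrt{2\alpha}]$. So $G_t\preceq2\alpha I$ implies $\|Y_{t+1}\|_\op\le\sqrt{2\alpha}(1-2h\alpha+h\alpha)$, and $G_t\preceq2\alpha I$ for all $t$. Next,
\[
G_{t+1}\succeq Y_t^\top Y_{t+1}+Y_{t+1}^\top Y_t-G_t\succeq G_t-2hG_t^2 .
\]
The function $g-2hg^2$ increases on $[0,2\alpha]$. Hence $g_t=\lambda_{\min}(G_t)$ satisfies $g_{t+1}\ge g_t(1-2hg_t)$, and so $1/g_{t+1}\le1/g_t+4h$. This gives $g_t\ge2\alpha/(t+4)$. Weyl's inequality gives $g_t\le\varepsilon+\sigma_k(\Xs)$.
\end{proof}

\begin{remark}[Equal landscapes, different complexity]
For fixed $k$, the iteration count in Theorem \ref{main} is polynomial in $\log(p\alpha/\varepsilon)$. That of \eqref{bw} is at least of order $\min\{\kappa,\alpha/\varepsilon\}$. So the landscape equivalence of \cite{LLZ} is compatible with an exponential gap in global complexity. Some quotient metrics in \cite{LLZ} have the same gradient field as the embedded geometry. Theorem \ref{main} applies to them unchanged when they are used with the retraction in \eqref{rgd}.
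\end{remark}

\section{Conclusion and Discussions}\label{s:conc}

We have shown that RGD under the embedded geometry converges from a random start, with guarantees that do not depend on the spectrum of the target.

Several questions remain. First, our powers of $k$ and $\ell$ are large, and the step size is correspondingly small. We have not proved convergence with constant $\delta$, with constant $\eta$, or with $O(pr)$ measurements. One source of loss is that Proposition \ref{vol} lets a single direction use the volume available to all $d$ directions. Second, the proof needs the initial scale to be at least $\|\Xs\|_\op$, and it does not cover matrix completion, where Assumption \ref{rip} fails. Third, the scaled quotient metric has a gradient flow that differs from the embedded one by a single term \cite{LLZ}. That term enters the linearization in Proposition \ref{step}, so our argument does not apply to it. Whether that geometry has the same global guarantee is open.

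\appendix
\section{Additional Proofs}\label{app}

\subsection{Proof of Lemma \ref{smooth}}

On the ball, $\sigma_k(W)\ge3\sigma/4$ and $\sigma_{k+1}(W)\le\sigma/4$. So $H(W)$ is unique and has rank $k$. In the PSD case it is PSD by Weyl's inequality. Let $\widetilde W=\left(\begin{smallmatrix}0&W\\W^\top&0\end{smallmatrix}\right)$. Then $W-H(W)$ is the upper right block of
\[
\frac1{2\pi\mathrm i}\oint_{|z|=\sigma/2}z\,(zI-\widetilde W)^{-1}\,dz .
\]
On this contour the resolvent has spectral norm at most $4/\sigma$. Its $j$th derivative in directions $B_1,\dots,B_j$ is a sum of $j!$ products of $j+1$ resolvents and the matrices $\widetilde B_i$. Each product has Frobenius norm at most $C\sigma^{-j-1}\prod_i\|B_i\|$. Integration gives the bounds on $\D^jH$.

Near $\M$, the map $H$ is the metric projection onto $\M$, and the derivative of such a projection at a point of $\M$ is the tangent projector \cite{AM}. Finally, $\|\D H-\cP_X\|\le Ch$ on the segment from $W'$ to $W$, which gives \eqref{chord}. \qed

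\subsection{Proof of Lemma \ref{init}}

Use an orthonormal basis that begins with $U_\star$. Passing from $L$ to $L(Z)$ shifts the mean of the first $r$ rows by $Z_1$. It changes the covariance of every other row from $I/p_1$ to $(I+Z_2)^2/p_1$. The Kullback--Leibler divergence is
\[
\frac{p_1}2\|Z_1\|^2+\frac{p_1-r}2\Big(\tr\big((I+Z_2)^2\big)-k-2\log\det(I+Z_2)\Big)\le Cp\|Z\|^2 ,
\]
and similarly for $R$. By Pinsker's inequality, the total variation distance is at most $C\theta/\sqrt p\le\theta/4$.

Use polar decompositions to write $L=U_\star A_1+O_1G_1$ and $R=V_\star A_2+O_2G_2$. Here $G_i\succ0$, and $O_1,O_2$ have orthonormal columns that are orthogonal to $U_\star,V_\star$ respectively. Take $\hat U=[U_\star\ O_1]$ and $\hat V=[V_\star\ O_2]$.

The singular values of an $a\times b$ standard Gaussian matrix with $a\ge b$ lie within $\sqrt b+s$ of $\sqrt a$, with probability at least $1-2e^{-s^2/2}$ \cite{DS}. Taking $s=C\sqrt\ell$ gives $\|A_i\|+\|G_i-I\|\le C\chi$ for $i=1,2$, with probability at least $1-\theta/4$. On this event,
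\[
X_0(Z)=\alpha\hat UM_1(Z)M_2(Z)^\top\hat V^\top,\qquad
M_i(Z)=\begin{pmatrix}A_i+Z_1\\G_i(I+Z_2)\end{pmatrix}=\begin{pmatrix}0\\I\end{pmatrix}+O(\chi),
\]
since $\theta/p\le\chi$. So $X_0(Z)=\alpha O_1O_2^\top+O(\chi\alpha)$, which proves (i). With $\dot Z=Z-Z'$, we also have $M_i(Z)-M_i(Z')=\binom{\dot Z_1}{\dot Z_2}+O(\chi\|\dot Z\|)$. Therefore
\[
X_0(Z)-X_0(Z')=\alpha\hat U\begin{pmatrix}0&\dot Z_1\\\dot Z_1^\top&2\dot Z_2\end{pmatrix}\hat V^\top+O(\chi\alpha\|\dot Z\|).
\]
The first term lies in $\cC$ and has norm at least $\sqrt2\,\alpha\|\dot Z\|$. This proves (ii). \qed

\end{document}
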